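\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sgn}{sgn}

\newcommand{\fg}{\mathfrak g}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\ext}{\Lambda}
\newcommand{\uqg}{U_q(\fg)}
\newcommand{\Oq}{\mathcal O^q}
\newcommand{\Oqf}{\mathcal O^q_{\mathrm{fin}}}
\newcommand{\odd}{\mathrm{odd}}

\title{Short proofs of two theorems on quantum symmetric algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

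\begin{abstract}
  Chirvasitu and Tucker-Simmons proved two theorems about a finite-dimensional $\uqg$-module, for $q>0$ transcendental: its quantum symmetric algebra is its enveloping commutative algebra in the coboundary sense, and its quantum symmetric and exterior cubes have the classical difference in the Grothendieck group.
  We give short, independent proofs of both by linear algebra with self-adjoint operators.
  The second theorem is obtained for every $q>0$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

With a view to decomposing the symmetric and exterior powers of modules over a complex semisimple Lie algebra $\fg$, Berenstein and Zwicknagl \cite{BZ08} attached two quadratic algebras $S_q(V)$ and $\ext_q(V)$ to each finite-dimensional $\uqg$-module $V$.
Their relations are, respectively, the negative and the positive eigenvectors of the braiding on $V\otimes V$.
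These algebras are usually smaller than their classical models.
This already happens for the four-dimensional simple module of $U_q(\mathfrak{sl}_2)$ \cite{Ros99}, and the simple modules for which it does not happen were classified by Zwicknagl \cite{Zwi09}.

Chirvasitu and Tucker-Simmons \cite{CTS14} showed that, when $q$ is transcendental, two classical properties survive for every $V$.
First, $S_q(V)$ is the universal commutative algebra on $V$ with respect to Drinfeld's coboundary structure.
Second, the class $S^3_qV-\ext^3_qV$ in the Grothendieck group has its classical value, which settles \cite[Conjecture 2.26]{BZ08}.
See also the thesis \cite[Chapter 3]{TS13}.
Their proof, the only earlier one known to us, constructs the limit as $q\to1$ of the cactus group action on $V^{\otimes n}$.
For this it uses global crystal bases, Lusztig's integral form, quantum root vectors and the product formula for the $R$-matrix.
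The theorem on cubes is then derived from that limit, together with a compactness argument in a Grassmannian and an analysis of the cactus group on three letters.

The proofs below use none of these tools.
Beyond basic representation theory, they need only three textbook properties of the $R$-matrix, which are stated in Section \ref{sec:notation}.

Section \ref{sec:comm} proves the commutativity theorem.
From \cite{CTS14} we keep the plan of showing that the operator reversing the tensor factors has no eigenvalue $-1$ on symmetric tensors, and the idea that a transcendental parameter can be moved.
The new step is a norm estimate which replaces the classical limit.
We do not need the braiding to be close to the flip.
It is enough that its eigenvalues are close to $\pm1$, and this can be read off from the Casimir element.

Section \ref{sec:groth} proves the theorem on cubes, without using Section \ref{sec:comm}.
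Inclusion--exclusion for two subspaces reduces it to a statement about squares, which we prove by joining the braiding to the flip along a line segment.
Here $q$ stays fixed, and the result holds for all $q>0$, as was expected in \cite{CTS14}.

\section{Notation and preliminaries}
\label{sec:notation}

\subsection{The quantized enveloping algebra and its representations}
\label{sec:reps}

Our conventions are those of \cite{CTS14}.
Let $\cP$ be the weight lattice of $\fg$, let $\alpha_i$ be the simple roots and $\rho$ the half-sum of the positive roots, and normalize the invariant form $(\cdot\mid\cdot)$ so that short roots have square length $2$.
Fix a positive integer $m$ with $m(\cP\mid\cP)\subseteq2\bbZ$.

For $q>0$ with $q\ne1$, let $\uqg$ be the Drinfeld--Jimbo algebra over $\bbC$, with generators $E_i,F_i,K_i^{\pm1}$, coproduct
\begin{gather*}
  \Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad
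  \Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i,\\
  \Delta(K_i)=K_i\otimes K_i,
\end{gather*}
and involution $E_i^*=K_iF_i$, $F_i^*=E_iK_i^{-1}$, $K_i^*=K_i$.
We write $\Oqf$ for the category of finite-dimensional modules $V=\bigoplus_{\mu\in\cP}V[\mu]$ in which $K_i$ acts on $V[\mu]$ by $q^{(\alpha_i\mid\mu)}$, and $\Oq$ for the category of arbitrary direct sums of such modules.
For $q=1$ these symbols refer to $\fg$-modules.

The category $\Oqf$ is semisimple.
Its simple objects $V_\lambda$ are indexed by the dominant weights and have the classical characters.
Each object admits an inner product with $(av,w)=(v,a^*w)$ for all $a\in\uqg$; see \cite[Chapter 2]{NT13} for these facts.
We fix such inner products and give tensor products the product inner product.
In particular, the orthogonal complement of a submodule is a submodule.

\subsection{Braidings}
\label{sec:braidings}

The standard braiding is $\cR_{X,Y}=\tau R\colon X\otimes Y\to Y\otimes X$, where $\tau$ is the flip and $R$ is the $R$-matrix ($R=1$ if $q=1$).
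It has the following properties.
\begin{enumerate}
\item[(R1)] $R=D\bigl(1+\sum_\beta\Theta_\beta\bigr)$, where $D$ acts on $X[\mu]\otimes Y[\nu]$ by $q^{(\mu\mid\nu)}$ and $\beta$ runs over the nonzero sums of simple roots.
  Each $\Theta_\beta$ is a linear combination of tensors $F_{i_1}\cdots F_{i_k}\otimes E_{j_1}\cdots E_{j_k}$ whose two factors have weights $-\beta$ and $\beta$.
  Its coefficients are the values at $q$ of fixed rational functions over $\bbQ$.
\item[(R2)] $\cR_{X,Y}^*=\cR_{Y,X}$.
\item[(R3)] For $X=V_\mu$ and $Y=V_\nu$, the operator $\cR_{Y,X}\cR_{X,Y}$ acts on the $V_\lambda$-isotypic part of $X\otimes Y$ by
  $q^{(\lambda\mid\lambda+2\rho)-(\mu\mid\mu+2\rho)-(\nu\mid\nu+2\rho)}$.
\end{enumerate}
For (R1) see \cite[Chapter 7]{Jan96}, where the inverse braiding is used.
For (R2) see \cite[\S2.6]{NT13}, and for (R3) see \cite[\S8.4]{KS97} or \cite[\S4.3]{KT09}.

\subsection{The coboundary structure}
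\label{sec:cbdry}

An invertible map $T$ of finite-dimensional inner product spaces factors uniquely as $T=\sgn(T)\,|T|$ with $\sgn(T)$ unitary and $|T|$ positive definite; here $|T|=(T^*T)^{1/2}$.
If $T$ is self-adjoint, then $\sgn(T)$ is the polynomial in $T$ which acts on each eigenspace by the sign of the eigenvalue.

Drinfeld's coboundary operators \cite[\S3]{Dri90} are the unitary module maps
\[ \sigma_{X,Y}=\sgn(\cR_{X,Y})=\cR_{X,Y}\,|\cR_{X,Y}|^{-1}. \]
By (R2), $|\cR_{X,Y}|$ is the unique square root of $\cR_{Y,X}\cR_{X,Y}$ that is diagonalizable with positive eigenvalues.
Hence $|\cR_{X,Y}|$ and $\sigma_{X,Y}$ do not depend on the inner products, are natural in $X$ and $Y$, and extend to $\Oq$.
By (R3),
\begin{equation}
  \label{eq:spectrum}
  \text{the eigenvalues of $|\cR_{X,Y}|$ are integer powers of $q^{1/m}$.}
\end{equation}

Let $\cS\Oq$ be the category of $\bbZ/2$-graded objects of $\Oq$ and parity-preserving module maps.
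Its coboundary operator is $-\sigma$ on the tensor product of two odd objects, and $\sigma$ on other tensor products of homogeneous objects.
We write $V_\odd$ for $V$ placed in odd degree.

\subsection{Quantum symmetric and exterior algebras}
\label{sec:qalgs}

For $V\in\Oqf$, let $\sigma_i$ be the self-adjoint involution of $V^{\otimes n}$ given by $\sigma_{V,V}$ in positions $i,i+1$.
Following \cite{BZ08}, put
\begin{align*}
  S^n_qV&=\bigcap_{i=1}^{n-1}\ker(\sigma_i-1), &
  \ext^n_qV&=\bigcap_{i=1}^{n-1}\ker(\sigma_i+1),\\
  S_q(V)&=T(V)/\langle\ext^2_qV\rangle, &
  \ext_q(V)&=T(V)/\langle S^2_qV\rangle.
\end{align*}
For $n\le1$ the intersections mean $V^{\otimes n}$.
Graded by the parity of the degree, $\ext_q(V)$ is an algebra in $\cS\Oq$, denoted by $\ext_q(V_\odd)$.

\section{Commutativity of quantum symmetric algebras}
\label{sec:comm}

\begin{dfn}[{\cite[Definition 4.1]{CTS14}}]
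  Let $\gamma$ denote the coboundary operator of $\Oq$ or of $\cS\Oq$.
  An algebra $A$ in that category, with multiplication $m_A$, is \emph{commutative} if $m_A\gamma_{A,A}=m_A$.
  A morphism $V\to A$ makes $A$ an \emph{enveloping commutative algebra} of $V$ if $A$ is commutative and every morphism from $V$ to a commutative algebra $B$ extends uniquely to an algebra morphism $A\to B$.
\end{dfn}

This section is devoted to the first of the two theorems.

\begin{thm}[{\cite[Theorem 4.2]{CTS14}}]
  \label{thm:comm}
  Suppose that $q>0$ is transcendental and $V\in\Oqf$.
  With respect to the inclusions of their degree one components,
  \begin{enumerate}[(a)]
  \item $S_q(V)$ is an enveloping commutative algebra of $V$ in $\Oq$;
  \item $\ext_q(V_\odd)$ is an enveloping commutative algebra of $V_\odd$ in $\cS\Oq$.
  \end{enumerate}
\end{thm}

We treat both parts at once, setting $\epsilon=1$ in (a) and $\epsilon=-1$ in (b).
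Let $\Sigma^n$ be the common fixed space of the operators $\epsilon\sigma_i$ on $V^{\otimes n}$; thus $\Sigma^n$ is $S^n_qV$ or $\ext^n_qV$.
For $0\le r\le n$, the coboundary operator which moves the first $r$ factors past the others is the unitary operator
\[ \gamma_{r,n-r}=\epsilon^{r(n-r)}\,\sigma_{V^{\otimes r},V^{\otimes(n-r)}} \]
on $V^{\otimes n}$.
The substance of the theorem is that it fixes $\Sigma^n$ pointwise.

\subsection{Positivity of the half twist}

\begin{lem}
  \label{lem:estimate}
  Let $q>0$ be arbitrary, and suppose that all eigenvalues of $|\cR_{V,V}|$ are within $\delta$ of $1$, where $(1+\delta)^{n(n-1)/2}<2$.
  Then $\gamma_{r,n-r}$ is the identity on $\Sigma^n$ for $0\le r\le n$.
\end{lem}

\begin{proof}
  For $k\le n$, let $b_i$ be the operator on $V^{\otimes k}$ given by $\epsilon\cR_{V,V}$ in positions $i,i+1$.
  The $b_i$ are self-adjoint and satisfy the braid relations, and $\sgn(b_i)=\epsilon\sigma_i$.
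  Consider the half twist
  \[ \Omega_k=b_1(b_2b_1)\cdots(b_{k-1}\cdots b_1),\qquad \Omega_0=\Omega_1=\id. \]
  It satisfies the familiar identities (cf.\ \cite{Gar69})
  \begin{equation}
    \label{eq:half-twist}
    \Omega_k^*=\Omega_k,\qquad
    \Omega_kb_i=b_{k-i}\Omega_k,\qquad
    \Omega_n=C\,(\Omega_r\otimes\Omega_{n-r}),
  \end{equation}
  where $C=\epsilon^{r(n-r)}\cR_{V^{\otimes r},V^{\otimes(n-r)}}$.
  Indeed, $\Omega_k$ is the product of the $b_i$ along any reduced word for the order-reversing permutation $w_0$.
  Reading such a word backwards gives the first identity.
  If $s_i=(i\ \,i{+}1)$ and $b$ is the product along a reduced word for $w_0s_i=s_{k-i}w_0$, then $\Omega_k=bb_i=b_{k-i}b$, which gives the second.
  For the third, reverse the two blocks separately and then exchange them by $r(n-r)$ crossings.

  The second identity implies $\Omega_k\sgn(b_i)=\sgn(b_{k-i})\Omega_k$, so $\Omega_k$ preserves $\Sigma^k$.
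  Let $0\ne v\in\Sigma^k$.
  Then $b_iv=|b_i|v$, so $\|b_iv-v\|\le\delta\|v\|$; also $\|b_i\|\le1+\delta$.
  Writing $\Omega_k=b_{i_1}\cdots b_{i_N}$ with $N=k(k-1)/2$, we get
  \[
    \|\Omega_kv-v\|
    \le\sum_{j=1}^N\bigl\|b_{i_1}\cdots b_{i_{j-1}}(b_{i_j}v-v)\bigr\|
    \le\bigl((1+\delta)^N-1\bigr)\|v\|<\|v\|.
  \]
  So the self-adjoint operator $\Omega_k$ has only positive eigenvalues on $\Sigma^k$.
  That is,
  \begin{equation}
    \label{eq:positive}
    \sgn(\Omega_k)=\id\ \text{ on }\Sigma^k,\qquad k\le n.
  \end{equation}

  By naturality, $|C|$ commutes with $f\otimes g$ for all module endomorphisms $f$ of $V^{\otimes r}$ and $g$ of $V^{\otimes(n-r)}$.
  The third identity in \eqref{eq:half-twist} can therefore be written as
  \[
    \Omega_n=\Bigl[\gamma_{r,n-r}\bigl(\sgn(\Omega_r)\otimes\sgn(\Omega_{n-r})\bigr)\Bigr]
    \Bigl[|C|\bigl(|\Omega_r|\otimes|\Omega_{n-r}|\bigr)\Bigr].
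  \]
  The first bracket is unitary, and the second is a product of commuting positive definite operators.
  Hence
  \[ \sgn(\Omega_n)=\gamma_{r,n-r}\bigl(\sgn(\Omega_r)\otimes\sgn(\Omega_{n-r})\bigr). \]
  Apply this to $v\in\Sigma^n\subseteq\Sigma^r\otimes\Sigma^{n-r}$.
  By \eqref{eq:positive} it reads $v=\gamma_{r,n-r}v$.
\end{proof}

\begin{rem}
  The operator $\sgn(\Omega_n)$ is the action of the generator $s_{1,n}$ of the cactus group of \cite{HK06}.
  This way of obtaining it from the half twist is Drinfeld's unitarization; see \cite[proof of Theorem 3.14]{EHKR10} and \cite[\S2]{RW24}.
\end{rem}

\subsection{Conjugating the parameter}

For transcendental $q$, an automorphism of $\bbC$ removes the hypothesis on the eigenvalues.
The resulting statement is a form of \cite[Proposition 4.12]{CTS14}.

\begin{prop}
  \label{prop:fixed}
  If $q>0$ is transcendental, then $\gamma_{r,n-r}$ is the identity on $\Sigma^n$ for all $0\le r\le n$.
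\end{prop}

\begin{proof}
  Put $t=q^{1/m}$.
  By \eqref{eq:spectrum}, the eigenvalues of $|\cR_{V,V}|$ are $t^{e_1},\dots,t^{e_l}$ for some integers $e_j$.
  Choose $\delta>0$ with $(1+\delta)^{n(n-1)/2}<2$, and then a transcendental $u>0$ so close to $1$ that $|u^{e_j}-1|\le\delta$ for all $j$.
  As $t$ and $u$ are both transcendental, there is a field automorphism $\phi$ of $\bbC$ with $\phi(t)=u$.
  Put $q'=u^m=\phi(q)$.

  Fix a basis of $V$ consisting of weight vectors, use the product bases in its tensor powers, and let $\phi$ act on vectors and matrices entry by entry.
  Applying $\phi$ to the defining relations of $\uqg$ gives those of $U_{q'}(\fg)$.
  So applying it to the matrices of $E_i,F_i,K_i$ on $V$ gives a $U_{q'}(\fg)$-module $V'$ with the same weights.
  Let $X,Y$ be tensor powers of $V$, and $X',Y'$ the corresponding powers of $V'$.
  By (R1) and the coproduct formulas, $\phi(\cR_{X,Y})=\cR_{X',Y'}$.
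  Thus $\phi(|\cR_{X,Y}|)$ is a diagonalizable square root of $\cR_{Y',X'}\cR_{X',Y'}$.
  By \eqref{eq:spectrum} its eigenvalues are powers of $u$, so they are positive.
  It follows that
  \[ \phi(|\cR_{X,Y}|)=|\cR_{X',Y'}|,\qquad \phi(\sigma_{X,Y})=\sigma_{X',Y'}. \]

  By the first equality, $|\cR_{V',V'}|$ has the eigenvalues $u^{e_j}$, so Lemma \ref{lem:estimate} applies to $V'$ (with an invariant inner product of its own).
  By the second, $\phi$ carries $\Sigma^n$ and $\gamma_{r,n-r}$ to their counterparts for $V'$.
  Hence $\phi(\gamma_{r,n-r}v-v)=0$ for all $v\in\Sigma^n$.
\end{proof}

\subsection{Proof of the theorem}

What remains is formal, and goes as in \cite{CTS14}.

\begin{proof}[Proof of Theorem \ref{thm:comm}]
  Let $A=\bigoplus_nA^n$ be the algebra in question and $\pi_n\colon V^{\otimes n}\to A^n$ the quotient map.
  Since the $\epsilon\sigma_i$ are self-adjoint involutions,
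  \[ \ker\pi_n=\sum_i\ker(\epsilon\sigma_i+1)=(\Sigma^n)^\perp. \]
  By Proposition \ref{prop:fixed}, the unitary operator $\gamma_{r,n-r}$ is the identity on $\Sigma^n$, and so it preserves $(\Sigma^n)^\perp$.
  Therefore $\pi_n\gamma_{r,n-r}=\pi_n$, and naturality of $\gamma$ gives
  \[
    m_A\gamma_{A,A}(\pi_r\otimes\pi_{n-r})
    =m_A(\pi_{n-r}\otimes\pi_r)\gamma_{r,n-r}
    =\pi_n\gamma_{r,n-r}
    =\pi_n
    =m_A(\pi_r\otimes\pi_{n-r}).
  \]
  The images of the maps $\pi_r\otimes\pi_{n-r}$ span $A\otimes A$, so $A$ is commutative.

  Now let $f$ be a morphism from $V$ (in case (b), from $V_\odd$) to a commutative algebra $B$.
  The defining relations of $A$ are the $x\in V\otimes V$ with $\gamma_{1,1}x=-x$.
  For such $x$,
  \[ m_B(f\otimes f)x=m_B\gamma_{B,B}(f\otimes f)x=m_B(f\otimes f)\gamma_{1,1}x=-m_B(f\otimes f)x. \]
  So the algebra morphism $T(V)\to B$ extending $f$ kills the relations and descends to $A$.
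  The extension is unique because $V$ generates $A$.
\end{proof}

\section{Symmetric and exterior cubes in the Grothendieck group}
\label{sec:groth}

Formal characters identify the Grothendieck rings of all the categories $\Oqf$ with one commutative ring $K$.
We use the same symbol for a module and its class.
For $V\in\Oqf$, let $S^nV$ and $\ext^nV$ be the classes of the ordinary symmetric and exterior powers of the $\fg$-module with the same character as $V$.
We now prove the second theorem, which for transcendental $q$ is \cite[Theorem 5.1]{CTS14}.

\begin{thm}
  \label{thm:cubes}
  For every $q>0$ and every $V\in\Oqf$, we have
  \[ S^3_qV-\ext^3_qV=S^3V-\ext^3V\quad\text{in }K. \]
\end{thm}

Taking dimensions gives $\dim S^3_qV-\dim\ext^3_qV=(\dim V)^2$, the numerical Koszul duality of \cite[Conjecture 2.26]{BZ08}.

We begin with squares.
The next statement appears in \cite{BZ08} for a formal parameter, and is proved in \cite[Lemma 5.4]{CTS14} by varying $q$.

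\begin{lem}
  \label{lem:squares}
  For every $q>0$ and every $V\in\Oqf$, we have $S^2_qV=S^2V$ in $K$.
\end{lem}

\begin{proof}
  For $0\le s\le1$, consider the operator
  \[ H_s=(1-s)\tau+s\cR_{V,V}=\tau\bigl((1-s)+sR\bigr) \]
  on $V\otimes V$.
  It preserves each weight space, and it is self-adjoint by (R2).
  Take a basis of tensor products of weight vectors, ordered by the value of $(\mu\mid\rho)$, where $\mu$ is the weight of the first factor.
  By (R1), $R$ is triangular in this basis with positive diagonal entries.
  The same is then true of $(1-s)+sR$, so $H_s$ is invertible.

  Consequently the number of positive eigenvalues of $H_s$ on $(V\otimes V)[\lambda]$, counted with multiplicity, does not depend on $s$.
  At $s=1$ this number is the multiplicity of the weight $\lambda$ in $S^2_qV$, and at $s=0$ it is the multiplicity of $\lambda$ in $S^2V$.
  So the two characters agree.
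\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cubes}]
  Consider the submodules $X=S^2_qV\otimes V$ and $Y=V\otimes S^2_qV$ of $V^{\otimes3}$.
  They are the fixed spaces of the self-adjoint involutions $\sigma_1$ and $\sigma_2$, so
  \[ S^3_qV=X\cap Y,\qquad \ext^3_qV=X^\perp\cap Y^\perp=(X+Y)^\perp. \]
  Thus there is an exact sequence of modules
  \[ 0\longrightarrow S^3_qV\longrightarrow X\oplus Y\longrightarrow V^{\otimes3}\longrightarrow\ext^3_qV\longrightarrow0, \]
  whose maps are $v\mapsto(v,-v)$, addition, and orthogonal projection.
  Together with Lemma \ref{lem:squares}, it gives
  \[ S^3_qV-\ext^3_qV=2\,V\cdot S^2V-V^3\quad\text{in }K. \]
  The case $q=1$ of this identity says that the right-hand side is $S^3V-\ext^3V$.
\end{proof}

\begin{rem}
  The count in the last proof is the standard one showing that the Hilbert series of any quadratic algebra $A$ and of its dual satisfy $h_A(z)\,h_{A^!}(-z)\equiv1\pmod{z^4}$, whether or not $A$ is Koszul; cf.\ \cite[Chapter 2]{PP05}.
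\end{rem}

\end{document}
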